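\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf Exact Invariant Deviations from Tri-Bimaximality and\\ Quark-Lepton Complementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest unitary correction that turns tri-bimaximal (TBM) or bimaximal mixing, or a similar pattern with zero reactor angle, into given leptonic mixing angles. The correction may have any form and any phases, and may act in either lepton sector. Its size is obtained in closed form to all orders. This yields parametrization-independent deviations from TBM and from quark-lepton complementarity (QLC), and we find the region that they can occupy together. Their ratio can be one or smaller only if $\theta_{13}^l\le4.5^\circ$. Present data require a correction of at least $(14.4\pm0.3)^\circ$ to bimaximal mixing, while quark mixing supplies $13.2^\circ$. Every correction of CKM size, whatever its structure, is therefore disfavoured at about $4\sigma$.
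\end{abstract}

\section{Introduction}

Two of the three Pontecorvo-Maki-Nakagawa-Sakata (PMNS) angles are now known at the percent level. For normal ordering, the global fit \cite{nufit}, with the JUNO results \cite{juno} and the tabulated atmospheric data, gives
\begin{equation}
\theta_{12}^l=(33.45^{+0.34}_{-0.35})^\circ,\quad
\theta_{23}^l=(43.83^{+1.46}_{-0.84})^\circ,\quad
\theta_{13}^l=(8.60^{+0.10}_{-0.12})^\circ .
\label{data}
\end{equation}
These angles refer to the standard form $U\simeq O_{23}(\theta_{23}^l)\,U_{13}(\theta_{13}^l,\delta)\,O_{12}(\theta_{12}^l)$. Here $O_{ij}(\theta)$ is the real rotation with $(i,j)$ entry $\sin\theta$, and $U_{13}(\theta,\delta)$ is the rotation with $(1,3)$ entry $e^{-i\delta}\sin\theta$. Between matrices, $\simeq$ means equality up to phases of rows and columns. Many flavour models start from a pattern
\begin{equation}
W=O_{23}(\theta_{23}^0)\,O_{12}(\theta_{12}^0).
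\label{W}
\end{equation}
With $\theta_{23}^0=45^\circ$, the choice $\sin^2\theta_{12}^0=1/3$ is tri-bimaximal mixing (TBM) $W_{\rm TB}$ \cite{TB}, and $\theta_{12}^0=45^\circ$ is bimaximal mixing $W_{\rm BM}$ \cite{BM}.

Quark-lepton complementarity (QLC) \cite{Raidal,MS} attributes the departure from $W_{\rm BM}$ to the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$. It is written either for the angles,
\begin{equation}
\theta_{12}^l+\theta_{12}^q=\theta_{23}^l+\theta_{23}^q=45^\circ,\qquad|\theta_{13}^l|=|\theta_{13}^q|,
\label{QLCa}
\end{equation}
or for the matrices, with a diagonal phase matrix $\Psi$,
\begin{equation}
U\simeq V^\dagger\Psi W_{\rm BM}\quad\mbox{or}\quad U\simeq W_{\rm BM}\Psi V^\dagger .
\label{QLCm}
\end{equation}
The quark mixing angles are \cite{pdg}
\begin{equation}
\sin\theta_{12}^q=0.22501\pm0.00068,\quad\sin\theta_{23}^q=0.04183,\quad\sin\theta_{13}^q=0.003732 .
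\label{ckm}
\end{equation}

Shimizu and Takahashi \cite{ST} proposed to treat the deviations from TBM and QLC together. They added up the signed displacements of the three angles to form $\delta_{\rm TBM}$ and $\delta_{\rm QLC}$, and introduced $R=|\delta_{\rm TBM}|/\delta_{\rm QLC}$. They singled out $R=1$, $1/2$ and $0$ as the even, half and cancelling scenarios. The values \eqref{data} give $R\approx0.49$.

Such sums, however, depend on the parametrization, as the QLC relations themselves are known to do \cite{Jarlskog,ZZM}. Take $U=O_{12}(-\eta)W_{\rm TB}$ with small $\eta>0$. In the standard form $\theta_{13}^l$ rises and $\theta_{12}^l$ falls by $\eta/\sqrt2$, so $\delta_{\rm TBM}={\cal O}(\eta^2)$. In the form of ref.~\cite{FX} the angles are $(\eta,45^\circ,35.26^\circ)$, so $\delta_{\rm TBM}=\eta$.

Several other descriptions are available. Deviations from TBM have been expanded in three small parameters \cite{King}. Sum rules are known for corrections of prescribed form \cite{AK,Petcov}, and such corrections have recently been compared with the JUNO data \cite{GMM,DGT}. QLC has been rewritten in terms of moduli \cite{LLH}, and in terms of a single rotation angle or axis in a fixed phase convention \cite{NSH,ZM}. Riemannian metrics on the space of mixing matrices were studied in ref.~\cite{GGPT}. To our knowledge, the size of the smallest correction of arbitrary form has not been determined. In this letter we find it exactly, and use it to put the proposal of ref.~\cite{ST} on an invariant basis.

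The letter is arranged as follows. The second section defines the invariant deviations, states and derives the formula for the smallest correction, and applies it to the data. It then turns to the ratio of the deviations and to the scenarios. The third section is a summary.

\section{Invariant deviations from tri-bimaximality and quark-lepton complementarity}

We measure a unitary correction $X$ by the largest angle through which it turns a state,
\begin{equation}
\angle X\equiv\max_{|\psi|=1}\arccos|\psi^\dagger X\psi| .
\label{angle}
\end{equation}
This measure is familiar from quantum information \cite{Acin,Chau}. The numbers $\psi^\dagger X\psi$ fill the convex hull of the eigenvalues. Hence $\angle X$ is half the length of the shortest arc containing the eigenvalues, or $90^\circ$ if that is smaller. A two-generation rotation by $\theta\le90^\circ$ has $\angle X=\theta$. The measure is unchanged by a change of basis, by inversion and by an overall phase. The triangle inequality for angles between states gives $\angle(XY)\le\angle X+\angle Y$.

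Any other measure $s$ with these properties obeys $s(X)\ge\angle X$ when $\angle X\le45^\circ$. Indeed, let $X'$ be $X$ with its two extreme eigenvalues exchanged. Then $XX'^\dagger$ is unitarily equivalent to a two-generation rotation by $2\angle X$, so $2\angle X=s(XX'^\dagger)\le2s(X)$. Lower bounds on $\angle X$ are thus the most conservative ones.

For two mixing matrices we define
\begin{equation}
\Delta(U,W)\equiv\min_{P,Q}\angle(PUQW^\dagger),
\end{equation}
where $P$ and $Q$ run over the diagonal phase matrices, which include the Majorana phases.\footnote{The small-angle form of the minimization for $W=1$ is the problem of minimal Hermitian matrices \cite{KV}. A related distance from a reference basis appears in ref.~\cite{Xuan}, where its largest value for three states is found.} It is symmetric, vanishes only for $U\simeq W$, and obeys the triangle inequality. No parametrization enters. Corrections in the charged lepton and neutrino sectors satisfy
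\begin{equation}
U\simeq X_l^\dagger WX_\nu\quad\Longrightarrow\quad\angle X_l+\angle X_\nu\ge\Delta(U,W).
\label{split}
\end{equation}
For $\Delta<90^\circ$, equality can be reached with any division between the two sectors. To do so, write the optimal correction as $e^{iK}$ with $\|K\|=\Delta$, and take $X_l^\dagger=e^{i\lambda K}$ and $X_\nu=W^\dagger e^{i(1-\lambda)K}W$ with $0\le\lambda\le1$.

The two deviations are now defined as
\begin{equation}
\epsilon_{\rm TBM}\equiv\Delta(U,W_{\rm TB}),\qquad
\epsilon_{\rm QLC}\equiv\Delta(U,W_{\rm BM})-\theta_q,\qquad
\theta_q\equiv\Delta(V,1).
\label{eps}
\end{equation}
For two generations and $\theta_{12}^l\le45^\circ$, the second reduces to $45^\circ-\theta_{12}^l-\theta_{12}^q$. Both forms of \eqref{QLCm} imply $\epsilon_{\rm QLC}\le0$, because the diagonal phases can be moved to the outside by conjugating the correction. A positive $\epsilon_{\rm QLC}$ is exactly the smallest further correction needed after the best one of size $\theta_q$ has been used.

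\medskip\noindent{\it The smallest correction.}
For a pattern \eqref{W}, put
\begin{equation}
a=|\theta_{23}^l-\theta_{23}^0|,\qquad b=|\theta_{12}^l-\theta_{12}^0|,\qquad t=\theta_{13}^l .
\end{equation}
We assume $20^\circ\le\theta_{12}^0,\theta_{23}^0\le70^\circ$ and $a,b,t\le45^\circ$. Let $\Omega$ be the minimum of $\Delta(U,W)$ over the Dirac phase. It is the size of the smallest correction that reproduces the three angles. Our main result is that $\Omega$ is given exactly by one of three expressions.

\medskip\noindent{\it Acute case.} If $a,b,t>0$ and none of $\cot^2a$, $\cot^2b$, $\cot^2t$ exceeds the sum of the other two, then
\begin{equation}
\sin\Omega=\frac12\sin a\sin b\sin t\,\left(2+\cot^2a+\cot^2b+\cot^2t\right).
\label{acute}
\end{equation}
{\it Real case.} If $\tan\frac t2<\tan\frac a2\tan\frac b2$, then
\begin{equation}
\cos\frac\Omega2=\cos\frac a2\cos\frac b2\cos\frac t2+\sin\frac a2\sin\frac b2\sin\frac t2 .
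\label{real}
\end{equation}
{\it Obtuse case.} Otherwise, with $\omega_1\ge\omega_2\ge\omega_3$ denoting $a,b,t$ in decreasing order,
\begin{equation}
\cos\Omega=\cos\omega_1\cos\omega_2 .
\label{obtuse}
\end{equation}
In addition, for every value of the Dirac phase,
\begin{equation}
\Omega\le\Delta(U,W)\le\bar\Omega,\qquad
\cos\frac{\bar\Omega}2\equiv\cos\frac a2\cos\frac b2\cos\frac t2-\sin\frac a2\sin\frac b2\sin\frac t2 .
\label{upper}
\end{equation}
Note that in the obtuse case the smallest of the three displacements costs nothing. We derive these statements in seven steps.

\medskip\noindent{\it (i) Reduction.}
Write a unitary matrix as $U'=O_{23}(\theta_{23}^0)\,X\,O_{12}(\theta_{12}^0)$. Then $U'W^\dagger$ is unitarily equivalent to $X$, and $U'_{e3}=X_{13}$. Let $(\alpha,\beta,t)$ be the standard angles of $X$, so that
\begin{equation}
|X_{13}|=\sin t,\qquad|X_{12}|=\cos t\sin\beta,\qquad|X_{23}|=\cos t\sin\alpha .
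\end{equation}
From $U'_{e2}=X_{11}\sin\theta_{12}^0+X_{12}\cos\theta_{12}^0$, the solar angle of $U'$ is given by
\begin{equation}
\cos2\theta_{12}^l=\cos2\beta\cos2\theta_{12}^0-\sin2\beta\sin2\theta_{12}^0\cos\chi,
\label{cosrule}
\end{equation}
where $\chi=\arg(X_{12}/X_{11})$. The same formula with $\alpha$, $\theta_{23}^0$ and $\chi'=\arg(X_{23}/X_{33})$ gives $\theta_{23}^l$. Conjugating $X$ by a diagonal phase matrix sets $\chi$ and $\chi'$ to any values without changing $\angle X$.

Equation \eqref{cosrule} is the cosine rule for a spherical triangle with sides $2\beta$, $2\theta_{12}^0$ and $2\theta_{12}^l$. It can be solved for $\chi$ if and only if
\begin{equation}
b\le\beta\le\min(\theta_{12}^l+\theta_{12}^0,\;180^\circ-\theta_{12}^l-\theta_{12}^0),
\end{equation}
and likewise for $\alpha$, with lower end $a$. Thus $\Omega$ is the minimum of $\angle X$ over all unitary $X$ with the given $t$ and with $\alpha,\beta$ in these intervals. Both upper ends are at least $20^\circ$.

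\medskip\noindent{\it (ii) A permutation symmetry.}
Choose the overall phase so that $\det X=1$. Then $X$ is unitarily equivalent to ${\rm diag}(e^{iu_1},e^{iu_2},e^{iu_3})\,O_{23}(\alpha)U_{13}(t,\delta')O_{12}(\beta)$ with $u_1+u_2+u_3=0$, and
\begin{equation}
{\rm tr}\,X=e^{iu_1}\cos\beta\cos t+e^{iu_2}\cos\alpha\cos\beta+e^{iu_3}\cos\alpha\cos t+e^{iv}\sin\alpha\sin\beta\sin t .
\label{trace}
\end{equation}
Here $v=u_2+\delta'+\pi$ is a free phase. The set of values of \eqref{trace} is symmetric in $\alpha,\beta,t$, and the trace fixes the spectrum of an $SU(3)$ matrix. Therefore the set of possible spectra is unchanged by any permutation of the three angles.

Taking $\psi$ to be the first basis vector $e_1$ in \eqref{angle} gives $\cos\angle X\le\cos\beta\cos t$. The symmetry and $\alpha\ge a$, $\beta\ge b$ then give
\begin{equation}
\cos\angle X\le\min(\cos b\cos t,\;\cos a\cos t,\;\cos a\cos b).
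\label{pair}
\end{equation}
This bound does not use the restrictions on the ranges of the angles.

\medskip\noindent{\it (iii) The obtuse case.}
In each case, let $\Omega_0$ be the claimed value, and put $\kappa=\cos\Omega_0$ and $\sigma=\sin\Omega_0$. Here \eqref{pair} gives $\Omega\ge\Omega_0$, and we must show that this is attained. We may assume $\omega_1>0$. With the unit vector $w=(0,\cos\omega_2\sin\omega_1,\sin\omega_2)^T/\sigma$ and $\Pi=e_1e_1^T+ww^T$, define
\begin{equation}
X=\kappa\Pi+\sigma(e_1w^T-we_1^T)+e^{i\phi}(1-\Pi),\qquad0\le\phi\le\Omega_0 .
\label{plane}
\end{equation}
Its eigenphases are $\pm\Omega_0$ and $\phi$, so $\angle X=\Omega_0$. Its first row is $(\kappa,\sigma w_2,\sigma w_3)$, and $X_{23}=(\kappa-e^{i\phi})w_2w_3$. Hence its angles are $\omega_1$, $\omega_2$ and a third angle $\omega$ with
\begin{equation}
\sin\omega=\sin\omega_1\sin\omega_2\,|e^{i\phi}-\kappa|/\sigma^2 .
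\end{equation}
As $\phi$ increases from $0$ to $\Omega_0$, $\omega$ runs from $\omega_-$ up to $\omega_+$, where
\begin{equation}
\tan\frac{\omega_-}2=\tan\frac{\omega_1}2\tan\frac{\omega_2}2,\qquad
\cot^2\omega_+=\cot^2\omega_1+\cot^2\omega_2 .
\end{equation}
By step (ii), the three angles may be assigned in any order.

Since the acute case is excluded, $\omega_3\le\omega_+$. If $\omega_3\ge\omega_-$, we take $\omega=\omega_3$. If $\omega_3<\omega_-$, then $\omega_3$ is $a$ or $b$, since the real case is excluded. We then take the corresponding angle $\alpha$ or $\beta$ equal to $\omega_-$. Step (i) allows this, because $\omega_-\le2\arctan(\tan^222.5^\circ)<20^\circ$. This proves \eqref{obtuse}.

\medskip\noindent{\it (iv) An inequality for the other two cases.}
In both cases we shall see that $\Omega_0<90^\circ$. Suppose that some $X$ with $\alpha\ge a$ and $\beta\ge b$ has $\angle X<\Omega_0$. After an overall phase is removed, its eigenphases lie strictly between $\pm\Omega_0$. Then $H=(X+X^\dagger)/2-\kappa$ is positive definite and commutes with $X$. Put
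\begin{equation}
\xi_j=X_{jj}-\kappa,\qquad x_j={\rm Re}\,\xi_j=H_{jj}>0\qquad(j=1,3).
\end{equation}
The vectors $X^\dagger e_1$ and $e_3$ are independent, since $|X_{13}|<1$. The Cauchy-Schwarz inequality for the form $H$ therefore gives $|(XH)_{13}|^2<x_1x_3$. From $2XH=X^2+1-2\kappa X$ we also have
\begin{equation}
2(XH)_{13}=X_{12}X_{23}+X_{13}(\xi_1+\xi_3).
\end{equation}
With $A=\cos t\sin a$, $B=\cos t\sin b$ and $T=\sin t$, it follows that
\begin{equation}
AB\le|X_{12}X_{23}|<T(|\xi_1|+|\xi_3|)+2\sqrt{x_1x_3}.
\label{key}
\end{equation}
Moreover, $|\xi_j|^2+2\kappa x_j=|X_{jj}|^2-\kappa^2$, so
\begin{equation}
|\xi_j|^2\le\rho_j^2-2\kappa x_j,\qquad
\rho_1^2\equiv\cos^2t\cos^2b-\kappa^2,\quad\rho_3^2\equiv\cos^2t\cos^2a-\kappa^2 .
\label{rho}
\end{equation}
In particular, the supposition forces $\rho_1,\rho_3>0$.

\medskip\noindent{\it (v) The acute case.}
Let $n_1\le n_2\le n_3$ be the values of $1/\sin^2$ for $a,b,t$. The right side of \eqref{acute} is $(n_1+n_2+n_3-1)/(2\sqrt{n_1n_2n_3})$. It decreases with $n_3$ in the acute range $n_2\le n_3\le n_1+n_2-1$. It is therefore at most $(3n_1-1)/(2n_1^{3/2})<1$, and $\Omega_0<90^\circ$ is well defined.

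Put $\Sigma=2+\cot^2a+\cot^2b+\cot^2t$, and let $m$ be the positive unit vector with
\begin{equation}
(m_1^2,m_2^2,m_3^2)=(1+\cot^2a,\;\cot^2t,\;1+\cot^2b)/\Sigma .
\end{equation}
The matrix $X_0=\kappa+i\sigma(2mm^T-1)$ has eigenphases $(\Omega_0,-\Omega_0,-\Omega_0)$. Its off-diagonal moduli are
\begin{equation}
2\sigma m_1m_2=B,\qquad2\sigma m_2m_3=A,\qquad2\sigma m_1m_3=T .
\end{equation}
So it has the angles $(a,b,t)$, and $\Omega\le\Omega_0$.

Acuteness gives $m_1^2,m_3^2\le1/2$, and the diagonal of $X_0$ then shows that $\rho_j=\sigma(1-2m_j^2)$. Hence
\begin{align}
T(\rho_1+\rho_3)&=2\sigma Tm_2^2=AB,\\
T^2\kappa^2-\rho_1\rho_3&=\sigma^2(\cos^2t-2m_2^2)=\frac{\sigma^2\cos^2t}{\Sigma}(\cot^2a+\cot^2b-\cot^2t)\ge0 .
\end{align}
Now \eqref{rho} gives $|\xi_j|\le\rho_j-\kappa x_j/\rho_j$, and the inequality of arithmetic and geometric means gives $2\sqrt{x_1x_3}\le\sqrt{\rho_1\rho_3}\,(x_1/\rho_1+x_3/\rho_3)$. Inserting these in \eqref{key}, we obtain
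\begin{equation}
AB<T(\rho_1+\rho_3)-(T\kappa-\sqrt{\rho_1\rho_3})\left(\frac{x_1}{\rho_1}+\frac{x_3}{\rho_3}\right)\le AB .
\end{equation}
This contradiction proves \eqref{acute}.

\medskip\noindent{\it (vi) The real case.}
The real rotation $O_{23}(a)U_{13}(t,\pi)O_{12}(b)$ has trace
\begin{equation}
\cos a\cos b+\cos t\,(\cos a+\cos b)+\sin a\sin b\sin t=1+2\cos\Omega_0 .
\end{equation}
Its rotation angle is $\Omega_0$, which is below $90^\circ$ because $\cos^322.5^\circ>\cos45^\circ$. So $\Omega\le\Omega_0$.

Write $k_a=\tan(a/2)$, similarly $k_b$ and $k_t$, and $N=(1+k_a^2)(1+k_b^2)(1+k_t^2)$. Then $\kappa=2(1+k_ak_bk_t)^2/N-1$, and
\begin{equation}
y_1\equiv\cos t\cos b-\kappa=\frac{2(k_a-k_bk_t)^2}{N},\qquad
y_3\equiv\cos t\cos a-\kappa=\frac{2(k_b-k_ak_t)^2}{N}.
\end{equation}
Both brackets are positive, since $k_t<k_ak_b$ and $k_a,k_b<1$. Using $T=2k_t/(1+k_t^2)$, we find
\begin{align}
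T(y_1+y_3)+2\sqrt{y_1y_3}&=\frac{4k_ak_b(1-k_t^2)^2}{N(1+k_t^2)}=AB,\\
\sqrt{y_1y_3}-T\kappa&=\frac{2(1+k_ak_bk_t)(1-k_t^2)(k_ak_b-k_t)}{N(1+k_t^2)}>0 .
\end{align}
We have $x_j\le y_j$ and $\rho_j^2=y_j^2+2\kappa y_j$, so \eqref{rho} gives $|\xi_j|\le y_j+\kappa(y_j-x_j)/y_j$. Also $2\sqrt{x_1x_3}\le\sqrt{y_1y_3}\,(x_1/y_1+x_3/y_3)$. Then \eqref{key} becomes
\begin{equation}
AB<T(y_1+y_3)+2\sqrt{y_1y_3}-(\sqrt{y_1y_3}-T\kappa)\sum_{j=1,3}\frac{y_j-x_j}{y_j}\le AB .
\end{equation}
This contradiction proves \eqref{real}.

\medskip\noindent{\it (vii) Fixed Dirac phase.}
One correction that gives $U$ itself is
\begin{equation}
X=O_{23}(\theta_{23}^l-\theta_{23}^0)\,U_{13}(t,\delta)\,O_{12}(\theta_{12}^l-\theta_{12}^0).
\end{equation}
It obeys
\begin{equation}
{\rm Re\,tr}\,X\ge\cos a\cos b+\cos t\,(\cos a+\cos b)-\sin a\sin b\sin t=1+2\cos\bar\Omega>1,
\end{equation}
where the last step uses $\cos^322.5^\circ-\sin^322.5^\circ>\cos45^\circ$. Let $\phi_1\ge\phi_2\ge\phi_3$ be its eigenphases in $(-\pi,\pi]$. Then $\cos\phi_1+\cos\phi_3>0$, so $\phi_1-\phi_3<\pi$, and
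\begin{equation}
1+2\cos\angle X=1+2\cos\frac{\phi_1-\phi_3}2\ge1+\cos\phi_1+\cos\phi_3\ge{\rm Re\,tr}\,X .
\end{equation}
This gives \eqref{upper} and completes the derivation.

\medskip\noindent{\it Comparison with the data.}
Table \ref{tab} lists $\Omega$ and $\bar\Omega$ for five common patterns, including the golden ratio and hexagonal ones \cite{ADR}. By \eqref{split}, no model based on one of them can have a total correction below $\Omega$. For corrections built from two-generation rotations, as in refs.~\cite{Petcov,GMM,DGT}, the rotation angles must add up to at least $\Omega$, however many there are.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Pattern & $\theta_{12}^0$ & $\Omega$ & $\bar\Omega$\\
\hline
Tri-bimaximal & $35.26^\circ$ & $8.79^\circ$ & $8.88^\circ$\\
Bimaximal & $45^\circ$ & $14.37^\circ$ & $14.51^\circ$\\
Golden ratio A & $31.72^\circ$ & $8.77^\circ$ & $8.87^\circ$\\
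Golden ratio B & $36^\circ$ & $8.97^\circ$ & $9.07^\circ$\\
Hexagonal & $30^\circ$ & $9.26^\circ$ & $9.37^\circ$\\
\hline
\end{tabular}
\caption{The smallest correction $\Omega$, and the bound $\bar\Omega$ valid for every Dirac phase, at the best-fit values \eqref{data}. All entries have $\theta_{23}^0=45^\circ$ and belong to the obtuse case.}
\label{tab}
\end{table}

The bound \eqref{pair} and step (vii) also apply to $V$ with $W=1$. For the central values \eqref{ckm} they confine $\theta_q$ between $13.219^\circ$ and $13.228^\circ$, so
\begin{equation}
\theta_q=(13.22\pm0.04)^\circ .
\end{equation}
The same two bounds hold for $\Delta(U,W_{\rm BM})$ when \eqref{QLCa} is satisfied. The angle form of QLC therefore gives $|\epsilon_{\rm QLC}|<0.01^\circ$, which supports the definition \eqref{eps}.

For $W_{\rm BM}$, the whole $3\sigma$ range of ref.~\cite{nufit} lies in the obtuse case with $\omega_3=a$. In this case a correction no larger than $\theta_q$ can reproduce the three leptonic angles if and only if
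\begin{equation}
\cos\theta_{13}^l\,\cos(45^\circ-\theta_{12}^l)\ge\cos\theta_q .
\label{test}
\end{equation}
For $\theta_{13}^l=8.60^\circ$ this requires $\theta_{12}^l\ge34.9^\circ$, or $\sin^2\theta_{12}^l\ge0.327$. The $3\sigma$ upper limit is $34.51^\circ$ \cite{nufit}. Adding the errors in quadrature, we find
\begin{equation}
\min_\delta\epsilon_{\rm QLC}=(1.14\pm0.28)^\circ,
\label{tension}
\end{equation}
a tension of about $4\sigma$.

It has long been known that a CKM-like correction leaves the solar angle above $45^\circ-\theta_{12}^q$ \cite{MS,AK}. Condition \eqref{test} shows that no other orientation, choice of phases, or division between the sectors can remove the present tension. Renormalization group running or threshold effects would have to supply at least the angle \eqref{tension}. Variants of QLC that replace $W_{\rm BM}$ by another matrix, such as that of ref.~\cite{SK}, are not subject to \eqref{test}.

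\medskip\noindent{\it The ratio of the deviations.}
Next we ask which pairs of deviations can occur. The distance between the two patterns is $\gamma\equiv\Delta(W_{\rm TB},W_{\rm BM})=45^\circ-\arcsin(1/\sqrt3)=9.74^\circ$. For $\epsilon_{\rm TBM}\le35^\circ$, a pair is realized by some mixing matrix if and only if
\begin{equation}
|\epsilon_{\rm TBM}-\gamma|\le\epsilon_{\rm QLC}+\theta_q\le\epsilon_{\rm TBM}+\gamma .
\label{region}
\end{equation}
Necessity is the triangle inequality.

For sufficiency we use cobimaximal mixing, which has $\theta_{23}^l=45^\circ$ and $\delta=\pm90^\circ$. For every pattern with $\theta_{23}^0=45^\circ$ it satisfies
\begin{equation}
\Delta(U,W)=d(b),\qquad d(x)\equiv\arccos(\cos t\cos x).
\label{cobi}
\end{equation}
To see this, take \eqref{plane} with $\phi=0$, $\omega_1=\theta_{12}^l-\theta_{12}^0$ and $\omega_2=t$; no ordering of these angles is needed here. Conjugate it by ${\rm diag}(1,1,\pm i)$. The matrix $U'$ of step (i) is then a rephasing of $O_{23}(45^\circ)\,{\rm diag}(1,1,\pm i)\,O$ with $O$ real. It has the required electron row, and its $\mu$ and $\tau$ rows have equal moduli, which is the known construction of cobimaximal mixing \cite{cobi}. Together with \eqref{pair}, this gives \eqref{cobi}.

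Now regard $\theta_{12}^l$ and $\theta_{13}^l$ as longitude and latitude on a unit sphere. By \eqref{cobi}, $\epsilon_{\rm TBM}$ and $\epsilon_{\rm QLC}+\theta_q$ are the distances to two points on the equator a distance $\gamma$ apart. Any two distances obeying \eqref{region} are realized by a point of the upper hemisphere. For $\epsilon_{\rm TBM}\le35^\circ$ that point has both angles between $0$ and $90^\circ$. This proves sufficiency.

In particular,
\begin{equation}
\epsilon_{\rm TBM}-\epsilon_{\rm QLC}\ge\theta_q-\gamma\approx3.5^\circ,
\label{gap}
\end{equation}
so the two deviations cannot both be small. The invariant counterpart of the ratio of ref.~\cite{ST} is
\begin{equation}
\hat R\equiv\frac{\epsilon_{\rm TBM}}{|\epsilon_{\rm QLC}|}.
\end{equation}
It vanishes only for exact TBM, so no cancellation can occur. The even, half and cancelling scenarios all have $\hat R\le1$. We now show that
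\begin{equation}
\hat R\le1\quad\Longrightarrow\quad\cos\theta_{13}^l\ge\frac{\cos(\theta_q/2)}{\cos(\gamma/2)},\quad\mbox{that is,}\quad\theta_{13}^l\le4.5^\circ .
\label{nogo}
\end{equation}
By \eqref{gap}, $\hat R\le1$ requires $\epsilon_{\rm QLC}<0$, and hence $\Delta(U,W_{\rm TB})+\Delta(U,W_{\rm BM})\le\theta_q$. By \eqref{pair}, the two terms are at least $d(b_{\rm TB})$ and $d(b_{\rm BM})$, where the two solar displacements obey $b_{\rm TB}+b_{\rm BM}\ge\gamma$. The function $d$ is increasing and convex on $[0,90^\circ]$, since $0\le d'\le1$ and $d''=(1-d'^2)\cot d$. Thus $2d(\gamma/2)\le\theta_q$, which is \eqref{nogo}.

The bound is attained by cobimaximal mixing with $\theta_{12}^l=45^\circ-\gamma/2$. The measured reactor angle therefore excludes the invariant versions of all these scenarios, for any solar angle, atmospheric angle and phase. At the best-fit angles, table \ref{tab} gives $6.8\le\hat R\le7.9$ for every Dirac phase. The agreement of $R\approx0.49$ with the half scenario does not survive in the invariant description.

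As a last illustration, consider the $A_4$ model values quoted in ref.~\cite{ST}: $\sin^2\theta_{12}^l=0.36$, $\sin^2\theta_{23}^l=0.48$ and $\sin^2\theta_{13}^l=4.8\times10^{-6}$. There the solar and atmospheric displacements nearly cancel, and $R\approx0.085$. Equations \eqref{obtuse} and \eqref{upper} give instead $\epsilon_{\rm TBM}\approx2.0^\circ$, $\epsilon_{\rm QLC}\approx-5.0^\circ$ and $\hat R\approx0.39$.

\section{Summary}

We have measured the deviation from a mixing pattern by the smallest unitary correction that accounts for it. For TBM, bimaximal mixing and similar patterns, the minimum over all corrections and phases is given exactly by \eqref{acute}--\eqref{obtuse}. For a general fixed Dirac phase we have the two-sided bound \eqref{upper} rather than a closed formula. Its width is below $0.15^\circ$ at the best-fit angles.

The resulting deviations from TBM and QLC are independent of the parametrization and fill the region \eqref{region}. A ratio of one or less requires $\theta_{13}^l\le4.5^\circ$, whereas the data give a ratio of about seven. TBM needs a correction of about $8.8^\circ$. Bimaximal mixing needs at least $(14.4\pm0.3)^\circ$, which exceeds the CKM angle of $13.2^\circ$ by about $4\sigma$. Since the test \eqref{test} involves only the solar and reactor angles, further JUNO data will sharpen it directly.

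\end{document}
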